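\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\newtheorem{Corollary}{Corollary}

\newcommand{\acn}{\operatorname{acn}}
\newcommand{\asn}{\operatorname{asn}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mg}{\mathcal{M}_g}

\title{On the affine covering number of finite quotients and products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{small}
\begin{center}
\textbf{Abstract}
\end{center}
We study the least number of affine open sets which cover a smooth
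quasi-projective variety. In every dimension $d \ge 2$ we construct a variety
which requires $d+1$ of them, the largest possible number, although an \'etale
double cover of it requires only two. We also show that the trivial
multiplicative bound for a product is sharp, so that the affine covering number
is not subadditive. This settles a point left open by M.~Roth and R.~Vakil.
\end{small}

\section{Introduction}
The affine covering number $\acn X$ of a variety $X$ is the least number of
affine open sets covering $X$, diminished by one. Much of the interest in this
invariant comes from the conjecture of E.~Looijenga that the moduli space $\mg$
is a union of $g-1$ affine open sets (see \cite{HaiLoo:97}), which was verified
for $g \le 5$ by C.~Fontanari and S.~Pascolutti in \cite{FonPas:12}.
With this conjecture in view, M.~Roth and R.~Vakil introduced in
\cite{RotVak:04} the affine stratification number $\asn X$ and proved that
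$\asn X \le \acn X \le \dim X$ if $X$ is quasi-projective. They showed that
$\asn$ is subadditive with respect to products, and they left undecided whether
$\acn$ is. Since moduli spaces are usually studied through their finite covers,
it is equally natural to ask whether a bound for $\acn$ descends along a finite
surjective morphism. For the bound $0$ this is Chevalley's theorem.

We will see that both questions have a negative answer, and that in both cases
the failure is as large as the trivial estimates allow. In
section~\ref{covers} we construct, for every $d \ge 2$, a smooth
quasi-projective $d$-fold $X$ with $\acn X = d$ and $\asn X = 1$, having an
\'etale double cover $\tilde X$ with $\acn \tilde X = 1$ (see
Theorem~\ref{descent}). We deduce that the inequalities of Roth and Vakil are the
only relations among $\asn$, $\acn$ and the dimension of a non-affine smooth
quasi-projective variety (see Corollary~\ref{triples}). The closest earlier
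examples are in \cite{RotVak:04}, \S~4: a K3 surface of Picard number one minus a
very general point, for which $\acn = 2$ and $\asn = 1$, and threefolds with
large $\acn$, due to J.~Starr and to the authors, which are singular and not
quasi-projective. In section~\ref{products} we find, for all $a,b \ge 1$, a
smooth quasi-projective $X$ with $\acn X = a$ and
$\acn (X \times \P^b) = ab+a+b$ (see Theorem~\ref{product}).

The lower bounds rest on a well-known remark, which is also the one used in the
K3 example: the complements of the members of an affine covering are divisors
whose product vanishes (see Lemma~\ref{obstruction}). We remove from a projective
variety a subvariety for which the vanishing of such a product in cohomology
becomes a question of divisibility of polynomials (see Lemma~\ref{divisible}).
In order to reach the dimension we then pass from cohomology to the Chow groups
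of a very general complete intersection, by means of M.~Nori's connectivity
theorem \cite{Nori:93} (see Proposition~\ref{transfer}).

Our results do not decide Looijenga's conjecture. They show that it cannot be
deduced formally from the same statement for a finite cover of $\mg$, nor from
the existence of a stratification with $g-1$ affine strata.

All varieties are irreducible and, unless otherwise stated, defined over $\C$.

\section{Notation and preliminaries}\label{notation}
Cohomology is taken with rational coefficients, and $A^k(X)$ denotes the Chow
group of codimension $k$ cycles tensored with $\Q$.

An \emph{affine stratification} of length $a$ of a variety $X$ is a partition
$X = X_0 \sqcup \ldots \sqcup X_a$ into locally closed affine subsets such that
$\overline{X_k} \setminus X_k \subseteq \bigcup_{j>k} X_j$ for every $k$. The
least possible length is $\asn X$. We write $\cd X$ for the cohomological
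dimension of $X$ with respect to quasi-coherent sheaves. The following facts can
be found in \cite{RotVak:04}, \S~2 and \S~4. If $X$ is quasi-projective and
$V \subseteq X$ is a complete subvariety, then
\begin{equation}\label{chain}
\dim V \le \cd X \le \asn X \le \acn X \le \dim X.
\end{equation}
Moreover,
\begin{equation}\label{subadditive}
\asn (X \times X') \le \asn X + \asn X'.
\end{equation}
By taking inverse images one sees that an affine morphism $X' \to X$ gives
$\asn X' \le \asn X$ and $\acn X' \le \acn X$. By taking products of open sets
one sees that
\begin{equation}\label{trivial}
\acn (X \times X') + 1 \le (\acn X + 1)(\acn X' + 1).
\end{equation}

Let $Y$ be a smooth projective variety of positive dimension. We say that an open
set $X \subseteq Y$ is \emph{large} if $Y \setminus X$ is empty or has
codimension at least two. In this case a general complete intersection curve of
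$Y$ lies in $X$, so $X$ is not affine.

\begin{Lemma}\label{obstruction}
For $1 \le j \le s$, let $X_j$ be a large open subset of a smooth projective
variety $Y_j$ with $H^1(Y_j)=0$. Assume that $X = X_1 \times \ldots \times X_s$
is a union of $k$ affine open sets. Then there are classes
$\ell_{ij} \in A^1(Y_j)$ of nonzero effective divisors such that
$$
\prod_{i=1}^k (\ell_{i1} + \ldots + \ell_{is}) = 0 \quad \textrm{in } A^k(X).
$$
\end{Lemma}

\begin{proof}
Let $U_1, \ldots, U_k$ be the open sets. Allowing repetitions, we may assume that
none of them is empty. The complement $D_i = X \setminus U_i$ has pure
codimension one (see \cite{RotVak:04}, \S~2). The product $[D_1] \cdots [D_k]$ is
represented by a cycle on $D_1 \cap \ldots \cap D_k = \emptyset$, so it vanishes.

Since $H^1(Y_j)=0$ for all $j$, the Picard group of $\prod Y_j$ is the direct sum
of the groups $\Pic(Y_j)$. Hence the class of the closure $\overline{D}_i$ can be
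written as $\ell_{i1} + \ldots + \ell_{is}$. Consider the copy of $Y_j$ through a
point of $U_i$. It is not contained in $\overline{D}_i$, so $\overline{D}_i$ cuts
on it an effective divisor of class $\ell_{ij}$. If this divisor were zero, then
$X_j$ would be a closed subvariety of $U_i$, which is impossible because $X_j$ is
not affine.
\end{proof}

We denote by $x_1, \ldots, x_r$ the hyperplane classes of the factors of
$(\P^m)^r$. For $k \le m$, the group $H^{2k}((\P^m)^r)$ is the space of forms of
degree $k$ in $\Q[x_1, \ldots, x_r]$.

\begin{Lemma}\label{divisible}
Let $Q$ be either $(\P^m)^r$ or a smooth complete intersection of ample divisors
in it. Let $Z \subset Q$ be smooth of codimension $c \ge 1$, cut out
scheme-theoretically by $c$ ample divisors of $(\P^m)^r$ with classes
$\alpha_1, \ldots, \alpha_c$. Let $F \in \Q[x_1, \ldots, x_r]$ be a form of
degree $k$, with $k \le m$ and $2k \le \dim Q$. Then $F$ vanishes in
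$H^{2k}(Q \setminus Z)$ if and only if it is divisible by
$\alpha_1 \cdots \alpha_c$.
\end{Lemma}

\begin{proof}
The condition is sufficient, since $\alpha_1 \cdots \alpha_c$ is the class of $Z$
in $Q$. For the converse, recall the Lefschetz theorem for a smooth complete
intersection $V$ of ample divisors (see \cite{Lazarsfeld:04}, Theorem~7.1.1): the
restriction $H^j((\P^m)^r) \to H^j(V)$ is bijective for $j < \dim V$ and
injective for $j = \dim V$.

Assume that $F$ vanishes on $Q \setminus Z$. By the Gysin sequence,
$F \vert_Q$ is the direct image of a class $\gamma \in H^{2k-2c}(Z)$. Since
$2k-2c < \dim Q - c = \dim Z$, we have $\gamma = G \vert_Z$ for a form $G$ of
degree $k-c$ (with $G=0$ if $k<c$). By the projection formula,
$F - \alpha_1 \cdots \alpha_c \, G$ vanishes in $H^{2k}(Q)$. Since
$2k \le \dim Q$ and $k \le m$, it is the zero polynomial.
\end{proof}

Let now $P$ be a smooth projective variety of dimension $n$ with a very ample
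line bundle $\cO(1)$, and fix $d$ with $2 \le d < n$. For $e \ge 1$ set
$S := H^0(P, \cO(e))^{\oplus (n-d)}$ and
$$
\cY := \{ (p, f_1, \ldots, f_{n-d}) \in P \times S :
f_1(p) = \ldots = f_{n-d}(p) = 0 \}.
$$
Notice that $\cY \to P$ is a vector bundle. Let $B \subset S$ be the open set
parametrizing smooth complete intersections of dimension $d$. For a morphism
$T \to B$ we write $\cY_T := \cY \times_S T \subset P \times T$. We are going to
use the following form of Nori's theorem (see \cite{Nori:93} and
\cite{Voisin:03}, Theorem~8.1).

\begin{Theorem}\label{Nori}
If $e$ is large enough, then for every smooth morphism $T \to B$ of
quasi-projective varieties the restriction
$$
H^j(P \times T) \longrightarrow H^j(\cY_T)
$$
is bijective for $j < 2d$ and injective for $j = 2d$.
\end{Theorem}

Nori applied his theorem to cycles on very general complete intersections. We
need a version for their open subsets. Its proof combines two standard tools:
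spreading out a rational equivalence, as in \cite{BloSri:83}, and the bundle
structure of $\cY$ over $P$, familiar from work on the generalized Franchetta
conjecture (see for instance \cite{PSY:17}).

\begin{Proposition}\label{transfer}
Assume that $H^1(P)=0$ and that $H^2(P)$ is spanned by divisor classes. Let
$W \subset P$ be a smooth closed subvariety. Then there is a smooth complete
intersection $Y \subset P$ of very ample divisors, of dimension $d$ and
transversal to $W$, such that:

\emph{(i)} $H^1(Y)=0$ and the restriction $A^1(P) \to A^1(Y)$ is bijective;

\emph{(ii)} if $\xi \in A^k(P)$, with $k \le d$, is a polynomial in divisor
classes and vanishes in $A^k(Y \setminus W)$, then it vanishes in
$H^{2k}(P \setminus W)$.
\end{Proposition}

\begin{proof}
Fix $e$ as in Theorem~\ref{Nori}. By our assumptions $A^1(P) \cong H^2(P)$.
Choose a countable algebraically closed field $k_0 \subset \C$ over which $P$,
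$W$, $\cO(1)$ and a basis of $A^1(P)$ are defined. Then $S$, $B$ and $\cY$ are
defined over $k_0$ too. Let $b \in S(\C)$ be a point whose coordinates are
algebraically independent over $k_0$, and let $Y$ be the fiber of $\cY$ over $b$.
The point $b$ gives an embedding of $K := k_0(S)$ into $\C$, and $Y$ is obtained
from the generic fiber $\cY_K$ by extension of scalars. By Bertini's theorem $Y$
is smooth and transversal to $W$.

(i) By the Lefschetz theorem, $Y$ is connected, $H^1(Y)=0$, and
$H^2(P) \to H^2(Y)$ is injective. In particular $A^1(Y) \to H^2(Y)$ is injective,
so it is enough to show that $c_1(L)$ comes from $H^2(P)$ for every line bundle
$L$ on $Y$. Since $H^1(Y, \cO_Y)=0$, the Picard scheme of $\cY_K$ is \'etale over
$K$, and $L$ is defined over a finite extension $K' \subset \C$ of $K$. Hence
there are an affine $k_0$-variety $T$ with function field $K'$, \'etale over $B$,
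and a line bundle $\mathcal{L}$ on $\cY_T$ which restricts to $L$ over the point
$t \in T(\C)$ given by $K' \subset \C$. Extend scalars from $k_0$ to $\C$. As
$2 < 2d$, Theorem~\ref{Nori} shows that $c_1(\mathcal{L})$ comes from
$H^2(P \times T)$, and we conclude by restricting to the fiber over $t$.

(ii) Let $\cW \subset \cY$ be the inverse image of $W$ and set
$\cX := \cY \setminus \cW$. The class $\xi$ is defined over $k_0$. Extension of
the ground field is injective on Chow groups with rational coefficients (see
\cite{Bloch:80}, Appendix to Lecture~1), so $\xi$ vanishes in $A^k(\cX_K)$.
Therefore it vanishes in $A^k(\cX_T)$ for some dense open set $T \subseteq B$.
From now on we work again over $\C$.

By the exact sequence
$$
A_*(\cW_T) \longrightarrow A_*(\cY_T) \longrightarrow A_*(\cX_T)
\longrightarrow 0
$$
the pull-back of $\xi$ to $\cY_T$ is the direct image of a class on $\cW_T$. Now,
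$\cW_T$ is an open subset of a vector bundle over $W$, so this class is the flat
pull-back of some $\gamma \in A_{n-k}(W)$ (see \cite{Fulton:84},
Propositions~1.8 and~1.9). Let $\iota: W \to P$ be the inclusion. Since flat
pull-back commutes with proper push-forward, $\xi - \iota_* \gamma$ pulls back to
zero in $A^k(\cY_T)$, hence in $H^{2k}(\cY_T)$. On the other hand, both maps
$$
H^{2k}(P) \longrightarrow H^{2k}(P \times T) \longrightarrow H^{2k}(\cY_T)
$$
are injective, the second one by Theorem~\ref{Nori}. It follows that $\xi$ and
$\iota_* \gamma$ have the same class in $H^{2k}(P)$, and this class vanishes on
$P \setminus W$.
\end{proof}

\section{Double covers}\label{covers}
Fix $d \ge 2$ and set $m := 2d+1$. Let $\sigma$ be the involution of
$\P^m \times \P^m$ which exchanges the factors, and let $Q$ be the intersection
of the divisors defined by $m+1$ general symmetric bilinear forms. Symmetric
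forms have no base points on $\P^m \times \P^m$, so $Q$ is smooth and connected
of dimension $2d$. Moreover, $m+1$ general quadrics in $\P^m$ have no common
point, so $Q$ misses the diagonal and $\sigma$ acts freely on it. We obtain an
\'etale double cover of smooth projective varieties
$$
\pi: Q \longrightarrow P := Q / \sigma.
$$
This is the higher dimensional version of the classical Reye congruence.
Since $H^*(P) = H^*(Q)^\sigma$, the Lefschetz theorem gives $H^1(P)=0$ and
$H^2(P) = \Q h$, where $h$ is the ample class with $\pi^* h = x_1 + x_2$.

The line bundle $\cO(2,1)$ is very ample, so it separates $q$ from $\sigma(q)$
for every $q \in Q$. This means that the sections $(s, \sigma^* s)$, with
$s \in H^0(\P^m \times \P^m, \cO(2,1))$, generate the bundle
$\cO_Q(2,1) \oplus \cO_Q(1,2)$. We fix a general $s$. By Bertini's theorem
$$
Z := \{ q \in Q : s(q) = \sigma^* s (q) = 0 \}
$$
is smooth of codimension two, and by the Lefschetz theorem it is connected. It is
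$\sigma$-invariant, so $Z = \pi^{-1}(W)$ for a smooth subvariety $W \subset P$ of
codimension two. Finally, let $Y \subset P$ be the $d$-fold given by
Proposition~\ref{transfer}, and set
$$
X_d := Y \setminus W, \qquad \tilde{X}_d := \pi^{-1}(X_d).
$$
Notice that $X_d$ is a large open subset of $Y$.

\begin{Theorem}\label{descent}
For every $d \ge 2$, the morphism $\tilde{X}_d \to X_d$ is an \'etale double
cover of smooth quasi-projective varieties of dimension $d$, and
$$
\acn \tilde{X}_d = 1, \qquad \cd X_d = \asn X_d = 1, \qquad \acn X_d = d.
$$
\end{Theorem}

\begin{proof}
The inverse image $\tilde{Y} := \pi^{-1}(Y)$ is a smooth complete intersection of
ample divisors in $Q$, so it is connected. Its open subsets
$$
U := \{ s \ne 0 \}, \qquad \sigma(U) = \{ \sigma^* s \ne 0 \}
$$
are affine, and their union is the large open set $\tilde{X}_d$. Hence
$\acn \tilde{X}_d = 1$.

The open set $\pi(U \cap \sigma(U))$ is affine, being the quotient of an affine
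variety by a finite group. The inverse image of its complement in $X_d$ is the
disjoint union of the closed sets $U \setminus \sigma(U)$ and
$\sigma(U) \setminus U$, which are exchanged by $\sigma$. So this complement is
isomorphic to $U \setminus \sigma(U)$, which is closed in $U$ and therefore
affine. Thus $\asn X_d \le 1$. Since $X_d$ contains a complete curve,
(\ref{chain}) gives $\cd X_d = \asn X_d = 1$.

By (\ref{chain}) we also have $\acn X_d \le d$. Assume that $X_d$ is a union of
$d$ affine open sets. By Proposition~\ref{transfer}~(i), the class of a nonzero
effective divisor on $Y$ is a positive multiple of $h$. So
Lemma~\ref{obstruction} yields $h^d = 0$ in $A^d(X_d)$, contrary to the following
Lemma.
\end{proof}

\begin{Lemma}\label{nonzero}
The class $h^d$ is not zero in $A^d(X_d)$.
\end{Lemma}

\begin{proof}
Otherwise, by Proposition~\ref{transfer}~(ii), it would vanish in
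$H^{2d}(P \setminus W)$. Its pull-back $(x_1+x_2)^d$ would then vanish in
$H^{2d}(Q \setminus Z)$. As $d \le m$ and $2d = \dim Q$, Lemma~\ref{divisible}
would imply that $(2x_1+x_2)(x_1+2x_2)$ divides $(x_1+x_2)^d$, which is absurd.
\end{proof}

\begin{Remark}
Nori's theorem is needed only to reach the value $\acn = \dim$. The same
argument, carried out in cohomology, shows that the $2d$-fold $P \setminus W$ has
$\acn \ge d$, while its double cover $Q \setminus Z$ has $\acn = 1$. These two
varieties can be defined over $\Q$.
\end{Remark}

Every closed subset of a projective $d$-fold is an intersection of $d+1$
divisors. For nonempty subsets of $\P^d$, it was proved by D.~Eisenbud and
E.~G.~Evans in \cite{EisEva:73} that $d$ are enough. On other varieties the first
bound can be sharp even for a subvariety which is very close to being a complete
intersection of two divisors.

\begin{Corollary}\label{equations}
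The smooth codimension two subscheme $Y \cap W$ of $Y$ becomes a complete
intersection of two ample divisors on an \'etale double cover of $Y$, but it is
not the set-theoretic intersection of $d$ divisors of $Y$.
\end{Corollary}

\begin{proof}
The first assertion holds by construction. If $Y \cap W$ were the intersection of
$d$ divisors, their product would be a positive multiple of $h^d$ vanishing on
$X_d$, against Lemma~\ref{nonzero}.
\end{proof}

The equalities $\asn X = 0$ and $\acn X = 0$ both mean that $X$ is affine. Apart
from this, there is no constraint beyond (\ref{chain}).

\begin{Corollary}\label{triples}
For all integers $1 \le a \le b \le d$ there is a smooth quasi-projective variety
$X$ with $\asn X = a$, $\acn X = b$ and $\dim X = d$.
\end{Corollary}

\begin{proof}
The projection $X \times \A^1 \to X$ and its zero section are affine morphisms,
so taking the product with $\A^1$ changes neither $\asn$ nor $\acn$. Hence we may
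assume $b=d$. If $a=d$ we take $\P^d$, and if $a=1<d$ we take $X_d$.

In the remaining cases set $f := d-a+1 \ge 2$ and $X := X_f \times \P^{a-1}$.
This variety contains the product of a complete curve with $\P^{a-1}$, so
(\ref{chain}) and (\ref{subadditive}) give $\asn X = a$. Let $v$ be the
hyperplane class of $\P^{a-1}$. If $X$ were a union of $d$ affine open sets,
Lemma~\ref{obstruction} would give positive numbers $p_i$, $q_i$ with
$\prod_{i=1}^d (p_i h + q_i v) = 0$ in $A^d(X)$. Since $h^{f+1} = v^a = 0$, this
product is a positive multiple of $h^f v^{a-1}$. Its direct image on $X_f$ is a
positive multiple of $h^f$, which is not zero by Lemma~\ref{nonzero}. Therefore
$\acn X = d$.
\end{proof}

\section{Products}\label{products}
We begin with a case in which the analogue of (\ref{subadditive}) does hold.

\begin{Proposition}\label{rankone}
Let $X \subseteq Y$ and $X' \subseteq Y'$ be large open subsets of smooth
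projective varieties with $\dim A^1(Y) = \dim A^1(Y') = 1$. Then
$$
\acn (X \times X') \le \acn X + \acn X'.
$$
\end{Proposition}

\begin{proof}
Set $a := \acn X$ and $b := \acn X'$, and let $U_0, \ldots, U_a$ be an affine
covering of $X$. The closures of the sets $X \setminus U_i$ are nonzero effective
divisors on $Y$, so suitable positive multiples of them are linearly equivalent.
Their equations define a morphism $X \to \P^a$, under which the inverse images of
the standard charts are the $U_i$'s. This morphism is therefore affine. In the
same way we get an affine morphism $X' \to \P^b$. Multiplication of binary forms
is a finite morphism $\P^a \times \P^b \to \P^{a+b}$, so $X \times X'$ has an
affine morphism to $\P^{a+b}$.
\end{proof}

As soon as one of the factors has higher Picard number, the estimate
(\ref{trivial}) cannot be improved.

\begin{Theorem}\label{product}
Let $a, b \ge 1$ and $d \ge ab+a+b$. Then there is a smooth quasi-projective
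variety $X$ of dimension $d$ such that
$$
\acn X = a, \qquad \acn (X \times \P^b) = ab+a+b.
$$
In particular, $\acn (X \times \P^b) > \acn X + \acn \P^b$.
\end{Theorem}

\begin{proof}
Set $r := a+1$ and $P := (\P^d)^r$. The classes
$$
\alpha_\nu := x_\nu + (x_1 + \ldots + x_r), \qquad 1 \le \nu \le r,
$$
are very ample and pairwise non-proportional. Let $W \subset P$ be the
intersection of general divisors $A_1, \ldots, A_r$ with these classes. Let
$Y \subset P$ be the $d$-fold given by Proposition~\ref{transfer} and set
$X := Y \setminus W$. Since $r \ge 2$, the open set $X$ is large in $Y$. It is
the union of the affine open sets $Y \setminus A_\nu$, so by (\ref{trivial})
$$
\acn (X \times \P^b) + 1 \le (\acn X + 1)(b+1) \le r(b+1).
$$
Both assertions will follow once we show that $X \times \P^b$ is not a union of
$k := r(b+1)-1 = ab+a+b$ affine open sets.

Assume that it is, and let $v$ be the hyperplane class of $\P^b$. By
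Lemma~\ref{obstruction} and Proposition~\ref{transfer}~(i), there are nonzero
linear forms $\ell_i \in \Q[x_1, \ldots, x_r]$ and positive numbers $c_i$ such
that the polynomial
$$
\prod_{i=1}^k (\ell_i + c_i v) = \sum_{j=0}^k F_j (x_1, \ldots, x_r) \, v^j
$$
vanishes in $A^k(X \times \P^b)$. By the projective bundle formula, $F_j$
vanishes in $A^{k-j}(X)$ for $0 \le j \le b$. Since $k \le d$,
Proposition~\ref{transfer}~(ii) shows that $F_0, \ldots, F_b$ vanish in
$H^*(P \setminus W)$. Since moreover $2k \le rd = \dim P$, Lemma~\ref{divisible}
shows that they are divisible by $\alpha_1 \cdots \alpha_r$.

Fix $\nu$ and reduce modulo $\alpha_\nu$. In the polynomial ring in $v$ over the
domain $\Q[x_1, \ldots, x_r] / (\alpha_\nu)$, the product
$\prod (\ell_i + c_i v)$ is divisible by $v^{b+1}$. Its order of vanishing at
$v=0$ is the number of forms $\ell_i$ which are proportional to $\alpha_\nu$, so
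there are at least $b+1$ such forms. A nonzero form is proportional to at most
one of the $\alpha_\nu$'s. Hence $k \ge r(b+1)$, a contradiction.
\end{proof}

For $a=b=1$ we get a smooth threefold which is a union of two affine open sets
and whose product with $\P^1$ is not a union of three. The trivial bound is also
attained for any number of factors.

\medskip
\noindent
\textbf{Example.} Let $s \ge 1$ and $m \ge \max (2, 2^s-1)$. Let $X$ be the
complement in $\P^m \times \P^m$ of the intersection of two general divisors with
classes $\alpha = 2x_1+x_2$ and $\beta = x_1+2x_2$. Then $X$ is a union of two
affine open sets and contains a complete curve, so $\asn X^s = s$ by
(\ref{chain}) and (\ref{subadditive}). We claim that
$$
\acn X^s = 2^s - 1.
$$
The upper bound is (\ref{trivial}). Assume that $X^s$ is a union of $k = 2^s-1$
affine open sets. By Lemma~\ref{obstruction}, a product $F$ of $k$ linear forms
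$\ell_{i1} + \ldots + \ell_{is}$, with all $\ell_{ij} \ne 0$, vanishes in
$H^{2k}(X^s)$. By Lemma~\ref{divisible}, the ring
$\Q[x_1,x_2]/(\alpha \beta)$ injects into $H^*(X)$ in polynomial degrees up to
$m$. Since $k \le m$, the K\"unneth formula shows that $F$ belongs to the ideal
$(\alpha_1 \beta_1, \ldots, \alpha_s \beta_s)$, where the index refers to the
factor of $X^s$. So $F$ lies in each of the $2^s$ prime ideals
$(\gamma_1, \ldots, \gamma_s)$ with $\gamma_j \in \{ \alpha_j, \beta_j \}$, and
each of these ideals contains one of the $k$ linear factors of $F$. But
$\ell_{i1} + \ldots + \ell_{is}$ lies in $(\gamma_1, \ldots, \gamma_s)$ only if
every $\ell_{ij}$ is proportional to $\gamma_j$, and this determines the ideal.
Hence $k \ge 2^s$, a contradiction.
\qed

\end{document}
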